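\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\e{{\mathbf{e}}}
\def\ep{{\mathbf{e}}_p}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\Z{\mathbb{Z}}
\def\av{\mathop{\mathbb{E}}}
\DeclareMathOperator{\lcm}{lcm}

\title{\bf The large sieve for $\lambda^{s_n}$ modulo primes
with $s_n$ of superpolynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fix an integer $\lambda\ge 2$ and real numbers $0<\alpha<\beta<1$.
We prove a large sieve inequality for $\lambda^{s_n}$ that applies to
every strictly increasing sequence of positive integers with
$s_n\le\exp\exp((\log n)^{\alpha})$. It implies that
$$
\lambda^{s_n},\qquad n\le X\exp((\log X)^{\beta}),
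$$
is equidistributed modulo almost all primes $p\le X$. For sums of
length about $X$, Garaev required $s_n\le n^{15/14+o(1)}$, and Chang,
Kerr and Shparlinski required $s_n\le n^{2-\varepsilon}$. The
condition $\alpha<1$ is best possible.
\end{abstract}

\section{Notation}

We keep the following conventions.

\medskip

The integer $\lambda\ge 2$ is fixed, $X$ is a sufficiently large real
number, and $T$ is a positive integer.

\medskip

The positive integers $s_1<s_2<\ldots$ and the complex numbers
$\gamma_1,\gamma_2,\ldots$ are arbitrary and are allowed to vary with
$X$ and $T$.

\medskip

The letters $p$ and $r$ are reserved for primes. For $p\nmid\lambda$,
the order of $\lambda$ modulo $p$ is written $t_p$.

\medskip

We put $\e_m(z)=e^{2\pi iz/m}$ and
$$
\sigma_p=\max_{(a,p)=1}\Big|\sum_{n\le T}\gamma_n\ep(a\lambda^{s_n})\Big|.
$$

The functions $\omega(n)$ and $\Omega(n)$ count the prime factors of
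$n$ without and with multiplicity, $\pi(X)$ counts the primes up to
$X$, and $[x]$ is the integer part of $x$. We write $\Z_q=\Z/q\Z$, and
$\av_{x\in A}$ for the average over a finite set $A$. Probability and
expectation are denoted by $\mathbf{P}$ and $\mathbf{E}$.

\section{Introduction}

For the Mersenne numbers, equidistribution in residue classes follows
from bounds for double exponential sums, as in the work of Banks,
Conflitti, Friedlander and Shparlinski~\cite{BCFS} and of
Bourgain~\cite{Bourg}. Garaev and Shparlinski~\cite{GaSh} found that,
after averaging over the primes $p\le X$, the exponents $s_n$ in
$\lambda^{s_n}$ need no arithmetic structure, provided that they are
dense enough. This raises the question of how sparse they may be.

Garaev~\cite{Gar} proved that for $|\gamma_n|\le1$, $\Delta>X^{1/3}$
and $L>0$,
$$
\sum_{\substack{p\le X\\ t_p>\Delta}}\frac{\sigma_p^2}{\tau(p-1)}
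\ll\left(X+s_TX^{1/7}\Delta^{-3/7}L+TL^{-7/4}\right)XT,
$$
where $\tau$ is the divisor function. This gives equidistribution
modulo almost all $p\le X$ when $T=[X(\log X)^{2+\varepsilon}]$ and
$s_n\le n^{15/14+o(1)}$. Chang, Kerr and Shparlinski~\cite{CKS} took
$T=X^{1+\varepsilon}$ with $\varepsilon$ small, replaced $15/14$ by
any exponent below $2$, and saved a power of $X$. As far as we know,
theirs is the widest range obtained so far. The exponent $2$
corresponds to the square root barrier of the classical large sieve:
the squares, for example, are badly distributed modulo every odd
prime.

Here we pass this barrier. With $T=X^{1+o(1)}$ we allow $s_n\le n^A$
for every fixed $A$, and even
$$
s_n\le\exp\exp((\log n)^{\alpha})
$$
for every fixed $\alpha<1$. For $\alpha=1$ the conclusion is false,
as we show in Section~\ref{sec:limits}. The results are
unconditional. They do not contain the earlier ones for dense
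sequences: our $T$ is somewhat larger than that of~\cite{Gar}, and
our saving, although greater than every power of $\log X$, is not a
power of $X$ as in~\cite{CKS}.

The classical large sieve plays no part in the proof. We arrange the
primes in large families, such that in each family all the numbers
$p-1$ divide a single integer $q\le X^{1+o(1)}$. Within a family the
functions $x\mapsto\ep(a\lambda^x)$ behave like independent random
variables on $\Z_q$, up to moments of high order. So if many of the
sums $\sigma_p$ are large, the $s_n$ are concentrated on a very small
part of $\Z_q$. This cannot happen for many $q$, because the
differences $s_n-s_{n'}$ do not have enough divisors. The size of the
$s_n$ matters only through the number of prime factors of these
differences.

Several ingredients are borrowed. Counting divisors of differences is
the principle of Gallagher's larger sieve~\cite{Gal}, and it also
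occurs in~\cite{CKS}. Lemma~\ref{lem:dual} follows the derivation of
Chang's lemma~\cite{Chang} from Rudin's inequality~\cite{Rud}.
Integers with many divisors of the form $p-1$ go back to
Prachar~\cite{Prach} and to Adleman, Pomerance and
Rumely~\cite{APR}. The combination of duality with the bound of
Bourgain and Chang, which we apply to some of the primes, is taken
from~\cite{CKS}.

Constants implied by $\ll$ and $O$ may depend on $\lambda$ and on
quantities described as fixed. The symbol $o(1)$ refers to
$X\to\infty$.

\section{Results}

Let $L,B,U,V$ be real parameters with
\begin{equation}
\label{eqn:param}
L\ge \exp\big(3\sqrt{\log\log X}\big),\quad B\ge\log X,\quad
U=B^{L^2},\quad U^3\le V\le X^{1/L}.
\end{equation}
Let $\cR$ be the set of primes in $(U,V]$. We define $\cE$ as the set
of primes $p\le X$, $p\nmid\lambda$, such that

\begin{itemize}
\item[(i)] $t_p>X^{2/5}$;
\item[(ii)] $\Omega(p-1)\le L$;
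\item[(iii)] at least $\log L$ primes $r\in\cR$ satisfy $r\mid p-1$
and $r^2\nmid p-1$.
\end{itemize}
This set does not depend on $T$, $s_n$ or $\gamma_n$. We shall see in
Lemma~\ref{lem:size} that, uniformly for $0<z<1$,
\begin{equation}
\label{eqn:size}
\pi(X)-|\cE|\ll\pi(X)L^{\log(1/z)}
\left(\frac{\log U}{\log V}\right)^{1-z}.
\end{equation}
Our saving is measured by
$$
\eta=\exp\left(-\tfrac12(\log L)^2\right).
$$

\begin{theorem}
\label{thm:main}
Suppose that~\eqref{eqn:param} holds and that $s_T\le e^{B}$. Then
$$
\sum_{p\in\cE}\max_{(a,p)=1}\Big|\sum_{n\le T}\gamma_n\ep(a\lambda^{s_n})\Big|^2
\ll \eta X\left(XV^{L^2}\sum_{n\le T}|\gamma_n|^2+
\Big(\sum_{n\le T}|\gamma_n|\Big)^2\right).
$$
In particular, for $|\gamma_n|\le1$ the left side is
$\ll\eta\,(XV^{L^2}+T)XT$.
\end{theorem}

To see what this gives, fix $0<\alpha<\beta\le1$ and
$0<\kappa<(\beta-\alpha)/4$, and choose
$$
L=(\log X)^{\kappa},\qquad B=\exp((\log X)^{\alpha}),\qquad
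V=\exp((\log X)^{\beta-2\kappa}).
$$
Then $\log U=(\log X)^{\alpha+2\kappa}$, so~\eqref{eqn:param} holds,
and $V^{L^2}=\exp((\log X)^\beta)$. With $z=\kappa$, the right side
of~\eqref{eqn:size} becomes
$$
\pi(X)(\log X)^{\kappa\log(1/\kappa)-(1-\kappa)(\beta-\alpha-4\kappa)}.
$$
The exponent tends to $\alpha-\beta$ as $\kappa\to0$. Taking $\kappa$
small and $c=\kappa^2/2$, we get the following.

\begin{cor}
\label{cor:main}
Fix $0<\alpha<\beta\le1$ and $\varepsilon>0$. There are
$c=c(\alpha,\beta,\varepsilon)>0$ and a set $\cE$, consisting of all
but $O(\pi(X)(\log X)^{\alpha-\beta+\varepsilon})$ of the primes
$p\le X$, such that
$$
\sum_{p\in\cE}\sigma_p^2\ll XT^2\exp\left(-c(\log\log X)^2\right)
$$
whenever
$$
|\gamma_n|\le1,\qquad T\ge X\exp((\log X)^{\beta}),\qquad
s_T\le\exp\exp((\log X)^{\alpha}).
$$
\end{cor}

For comparison with~\cite{CKS}, fix $\varepsilon>0$ and an
arbitrarily large $A$. Take $\alpha$ close to $0$ and $\beta$ close
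to $1$, and estimate trivially for the primes outside $\cE$. For
$|\gamma_n|\le1$, $T\ge X^{1+\varepsilon}$ and $s_T\le X^A$ this gives
$$
\sum_{p\le X}\sigma_p^2\ll\pi(X)T^2(\log X)^{-1+\varepsilon}.
$$

We turn to equidistribution. Let $D_p(T)$ be the discrepancy of the
fractional parts $\{\lambda^{s_n}/p\}$, $n\le T$, that is,
$$
D_p(T)=\sup_{0\le x<y\le1}\left|
\frac{|\{n\le T:\ x\le\{\lambda^{s_n}/p\}<y\}|}{T}-(y-x)\right|.
$$

\begin{cor}
\label{cor:discr}
Fix $0<\alpha<\beta<1$ and $\varepsilon>0$. Suppose that
$s_n\le\exp\exp((\log n)^{\alpha})$ for all $n$ beyond a fixed point,
and let $T=\lceil X\exp((\log X)^{\beta})\rceil$. Then, with some
$c_1=c_1(\alpha,\beta,\varepsilon)>0$,
$$
D_p(T)\ll\exp\left(-c_1(\log\log X)^2\right)
$$
for all but $O(\pi(X)(\log X)^{\alpha-\beta+\varepsilon})$ primes
$p\le X$.
\end{cor}

Indeed, $\log T\le2\log X$, so Corollary~\ref{cor:main} applies with
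$\gamma_n=1$, with $\varepsilon/2$ in place of $\varepsilon$, and
with a slightly larger $\alpha$. It shows that
$\sigma_p\le T\exp(-\frac c4(\log\log X)^2)$ for all but
$O(X\exp(-\frac c2(\log\log X)^2))$ primes in $\cE$. These primes
exceed $X^{2/5}$, and the Erd\H{o}s--Tur\'an inequality~\cite{DrTi}
gives $D_p(T)\ll p^{-1}+T^{-1}\sigma_p\log p$. The claim follows.

For example, Corollary~\ref{cor:discr} applies with arbitrarily small
$\alpha$ to $s_n=[n^A]$ and to $s_n=[p_n^A]$, where $A\ge1$ is any
fixed number and $p_n$ is the $n$-th prime. It applies equally to
$s_n=n^{1+[\log n]}$.

The widest range comes from the smallest permitted value
$L=\exp(3\sqrt{\log\log X})$. Take $V=B^{L^4}$ and $z=1/e$. Then
$V^{L^2}=B^{L^6}$ and $\eta=(\log X)^{-9/2}$, and the right side
of~\eqref{eqn:size} is $\pi(X)L^{2/e-1}=o(\pi(X))$. This proves the
next statement.

\begin{cor}
\label{cor:wide}
Let $W=\exp(18\sqrt{\log\log X})$ and $B=\max\{\log X,\log s_T\}$. If
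$|\gamma_n|\le1$ and
$$
B^W\le\min\{X,\,T/X\},
$$
then $\sigma_p\le T/\log X$ for all but $o(\pi(X))$ primes $p\le X$.
\end{cor}

As in~\cite{Gar}, the length of the sum may be allowed to vary with
$p$.

\begin{theorem}
\label{thm:variable}
Suppose that~\eqref{eqn:param} holds, $s_T\le e^B$ and
$|\gamma_n|\le1$. For any positive integers $T_p\le T$,
$$
\sum_{p\in\cE}\max_{(a,p)=1}\Big|\sum_{n\le T_p}\gamma_n\ep(a\lambda^{s_n})\Big|^2
\ll\eta\left(XV^{L^2}(\log L)^4+T\right)XT.
$$
\end{theorem}

\section{Lemmas}

We use two known estimates for Gauss sums. The first is due to
Heath-Brown and Konyagin~\cite{HBK}.

\begin{lemma}
\label{lem:HBK}
If $p\nmid a\lambda$, then
$$
\sum_{x=1}^{t_p}\ep(a\lambda^x)\ll p^{1/8}t_p^{5/8}.
$$
\end{lemma}

The second is a case of a result of Bourgain and
Chang~\cite[Corollary~4.2]{BC}, in the form used in~\cite{CKS}.

\begin{lemma}
\label{lem:BC}
There is an absolute constant $\varrho>0$ with the following
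property. Let $q$ be a product of two distinct primes, and let $\cG$
be a subgroup of $\Z_q^*$ whose reduction modulo each of them has at
least $q^{1/5}$ elements. Then
$$
\max_{(a,q)=1}\Big|\sum_{g\in\cG}\e_q(ag)\Big|\ll|\cG|^{1-\varrho}.
$$
\end{lemma}

The next lemma takes the place of the classical large sieve. For a
positive integer $q$ put
$$
C(q)=\sum_{\substack{n,n'\le T\\ q\,\mid\, s_n-s_{n'}}}|\gamma_n\gamma_{n'}|.
$$

\begin{lemma}
\label{lem:dual}
Let $k\ge1$ be an integer, and let $f_1,\ldots,f_N$ be functions of
modulus one on $\Z_q$. Suppose that
$$
\Big|\av_{x\in\Z_q}f_1(x)^{b_1}\cdots f_N(x)^{b_N}\Big|\le N^{-k}
$$
for all integers $b_i$, not all zero, with $\sum b_i=0$ and
$\sum|b_i|\le2k$. If $\sum_{n\le T}|\gamma_n|=1$, then
$$
\sum_{i=1}^N\Big|\sum_{n\le T}\gamma_nf_i(s_n)\Big|^2\le
2k\big(qC(q)\big)^{1/k}.
$$
\end{lemma}

\begin{proof}
Call the left side $S$. There are complex numbers $c_i$ with
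$\sum|c_i|^2=1$ such that $F=\sum c_if_i$ satisfies
$S^{1/2}=\sum_n\gamma_nF(s_n)$. Expand $|F|^{2k}$ as a sum over pairs
of $k$-tuples of indices. The pairs in which one tuple is a
rearrangement of the other contribute at most
$k!(\sum|c_i|^2)^k=k!$. The hypothesis applies to all other pairs, so
$$
\av_{x\in\Z_q}|F(x)|^{2k}\le k!+N^{-k}\Big(\sum_i|c_i|\Big)^{2k}
\le k!+1\le(2k)^k.
$$
Let $w(x)$ be the sum of $|\gamma_n|$ over the $n\le T$ with
$s_n\equiv x\pmod q$. Then $\sum_xw(x)=1$ and $\sum_xw(x)^2=C(q)$.
By the inequalities of H\"older and Cauchy,
$$
S^k\le\Big(\sum_{x\in\Z_q}w(x)|F(x)|^k\Big)^2
\le C(q)\sum_{x\in\Z_q}|F(x)|^{2k}\le(2k)^kqC(q).\qedhere
$$
\end{proof}

To check the hypothesis of Lemma~\ref{lem:dual} we use a standard
differencing inequality, familiar from the $q$-analogue of van der
Corput's method~\cite{GR} and from the work of Babai, Nisan and
Szegedy~\cite{BNS}. Write $\partial_hf(x)=f(x+h)\overline{f(x)}$.

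\begin{lemma}
\label{lem:diff}
Let $G_1,\ldots,G_j$ be additive subgroups of $\Z_q$. Let
$f,\phi_1,\ldots,\phi_j$ be functions of modulus one on $\Z_q$, where
$\phi_i$ is invariant under translation by $G_i$. Then
$$
\Big|\av_{x\in\Z_q}f(x)\phi_1(x)\cdots\phi_j(x)\Big|^{2^j}\le
\av_{h_1\in G_1}\cdots\av_{h_j\in G_j}
\Big|\av_{x\in\Z_q}\partial_{h_1}\cdots\partial_{h_j}f(x)\Big|.
$$
\end{lemma}

\begin{proof}
For any function $g$ and any subgroup $G$, Cauchy's inequality gives
$$
\Big|\av_xg(x)\Big|^2\le\av_x\Big|\av_{h\in G}g(x+h)\Big|^2
=\av_{h\in G}\av_x\partial_hg(x).
$$
Start with $g=f\phi_1\cdots\phi_j$ and apply this with
$G_1,\ldots,G_j$ in turn, each time moving the square inside the
earlier averages by Cauchy's inequality. We obtain the stated bound
with $g$ in place of $f$ on the right. The operators $\partial_h$
commute and respect products, and $\partial_{h_i}\phi_i=1$ for
$h_i\in G_i$. Hence the factors $\phi_i$ disappear.
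\end{proof}

From now on we assume~\eqref{eqn:param}. By Mertens' theorem,
\begin{equation}
\label{eqn:H}
H:=\sum_{r\in\cR}\frac1r=\log\frac{\log V}{\log U}+o(1),
\qquad 1\le H\le\log\log X.
\end{equation}

\begin{lemma}
\label{lem:size}
The bound~\eqref{eqn:size} holds uniformly for $0<z<1$.
\end{lemma}

\begin{proof}
The right side of~\eqref{eqn:size} is $\gg X(\log X)^{-2}$, so sets
of $O(X(\log X)^{-2})$ primes may be discarded. We discard the
divisors of $\lambda$ and three further sets.

The primes violating (i) divide $\prod_{t\le X^{2/5}}(\lambda^t-1)$,
so they number $O(X^{4/5})$. The number of primes violating (ii) is
at most
$$
(3/2)^{-L}X\sum_{n\le X}\frac{(3/2)^{\Omega(n)}}{n}
\ll(3/2)^{-L}X(\log X)^{3/2}\ll X(\log X)^{-2}.
$$
Finally, there are $O(X/U)$ primes $p\le X$ with $r^2\mid p-1$ for
some $r>U$.

Let $\nu(p)$ be the number of $r\in\cR$ dividing $p-1$. It remains to
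count the primes $p\le X$ with $\nu(p)<\log L$, and their number is
at most
$$
L^{\log(1/z)}\sum_{p\le X}z^{\nu(p)}.
$$
Uniformly for $\cQ\subset\cR$, the upper bound
sieve~\cite[Theorem~2.2]{HR} gives
$$
|\{p\le X:\ r\nmid p-1\text{ for all }r\in\cQ\}|
\ll\pi(X)\prod_{r\in\cQ}\Big(1-\frac1r\Big).
$$
(One sifts the integers up to $X$ by the class $0$ modulo each prime
up to $X^{1/2}$, and by the class $1$ modulo each prime in $\cQ$.)
Choose $\cQ$ at random, including each $r\in\cR$ independently with
probability $1-z$. Taking expectations, we obtain
$$
\sum_{p\le X}z^{\nu(p)}\ll\pi(X)\prod_{r\in\cR}\Big(1-\frac{1-z}{r}\Big)
\le\pi(X)e^{-(1-z)H}.
$$
Now apply~\eqref{eqn:H}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By homogeneity we may assume that $\sum_{n\le T}|\gamma_n|=1$. With
$\Gamma=\sum_{n\le T}|\gamma_n|^2$, we have to prove that
\begin{equation}
\label{eqn:goal}
\sum_{p\in\cE}\sigma_p^2\ll\eta X\big(XV^{L^2}\Gamma+1\big).
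\end{equation}
For each $p\in\cE$ let $a_p$ attain the maximum in the definition of
$\sigma_p$, and put
$$
f_p(x)=\ep(a_p\lambda^x).
$$
This is a function on $\Z_q$ for every multiple $q$ of $t_p$.

Let $\cM=\{m\le X:\ \Omega(m)\le L\}$. Consider a difference
$D=|s_n-s_{n'}|$ with $n,n'\le T$ and $n\ne n'$. Since
$\omega(D)!\le D\le e^B$ and $B$ is large, we have
$\omega(D)+1\le B$. A divisor of $D$ lying in $\cM$ is a product of
$[L]$ factors, each equal to $1$ or to a prime divisor of $D$. Thus
\begin{equation}
\label{eqn:div}
\omega(D)\le B,\qquad|\{m\in\cM:\ m\mid D\}|\le B^L.
\end{equation}
This is our only use of the size of $s_T$.

We split $\cE$ into two parts. Let $\cE_1$ consist of those $p\in\cE$
for which $(p-1)/t_p$ has a prime factor in $\cR$, and let
$\cE_2=\cE\setminus\cE_1$.

\bigskip

{\it The primes in $\cE_1$.} For each $p\in\cE_1$ fix a factorization
$p-1=mr$ with $r\in\cR$ and $t_p\mid m$. Then $m\in\cM$ and
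$m\le X/U$, and each value of $m$ arises from at most $V$ primes.

Suppose that distinct primes $p,p'\in\cE_1$ give the same $m$. Then
$$
f_p(x)\overline{f_{p'}(x)}=\e_{pp'}\big((a_pp'-a_{p'}p)\lambda^x\big),
\qquad(a_pp'-a_{p'}p,\,pp')=1.
$$
As $x$ runs over $\Z_m$, the power $\lambda^x$ runs uniformly over a
subgroup of $\Z_{pp'}^*$. By (i), both reductions of this subgroup
have more than $X^{2/5}\ge(pp')^{1/5}$ elements. So
Lemma~\ref{lem:BC} gives
$$
\av_{x\in\Z_m}f_p(x)\overline{f_{p'}(x)}\ll X^{-2\varrho/5}.
$$
Since $V\le X^{1/L}$, this average is at most $1/V$ in absolute
value. For each $m$ we may therefore apply Lemma~\ref{lem:dual} with
$q=m$ and $k=1$. We then sum over $m$, separate the terms $n=n'$ in
$C(m)$, and use~\eqref{eqn:div} for the others:
$$
\sum_{p\in\cE_1}\sigma_p^2\le\frac{2X}{U}\sum_{m\in\cM}C(m)
\le\frac{2X}{U}\big(X\Gamma+B^L\big).
$$
As $B^L/U=B^{L-L^2}\le\eta$, we conclude that
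\begin{equation}
\label{eqn:E1}
\sum_{p\in\cE_1}\sigma_p^2\ll\eta X(X\Gamma+1).
\end{equation}

\bigskip

{\it Families of primes in $\cE_2$.} Put
$$
j=[\log L],\qquad K=[L],\qquad M=jK,\qquad k=\lceil2M\log B\rceil.
$$
Then $L\le M\le L\log L$, and
\begin{equation}
\label{eqn:k}
k\le3L\log L\log B\le\log U\le\log X.
\end{equation}
Moreover, since $2-\log2>1$ and $L$ is large,
\begin{equation}
\label{eqn:check}
kj\log M\le6L(\log L)^3\log B\le\tfrac12L^{2-\log2}\log B
\le2^{-j-1}\log U.
\end{equation}

For each $p\in\cE_2$ choose $j$ of the primes provided by (iii), and
let $d_p$ be their product. Writing $p-1=m_pd_p$, we have
$$
m_p\in\cM,\qquad(m_p,d_p)=1,\qquad d_p\mid t_p.
$$
The last property holds because $p\notin\cE_1$.

Let $m\in\cM$, and let $u$ be a product of at most $M$ distinct primes
from $\cR$. We consider the family
$$
\cP(m,u)=\{p\in\cE_2:\ m_p=m,\ d_p\mid u\}
$$
and the modulus $q=\lcm(m,u)$. We claim that
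\begin{equation}
\label{eqn:family}
\sum_{p\in\cP(m,u)}\sigma_p^2\le2k\big(qC(q)\big)^{1/k}.
\end{equation}

Every $p\in\cP(m,u)$ satisfies $p-1\mid q$, so $f_p$ is defined on
$\Z_q$. A prime in the family is determined by $d_p$, and hence
$N:=|\cP(m,u)|\le M^j$. We may suppose that $N\ge1$. We verify the
hypothesis of Lemma~\ref{lem:dual}. Let $b_{p'}$, $p'\in\cP(m,u)$, be
integers, not all zero, with $|b_{p'}|\le2k$, and set
$$
Z=\av_{x\in\Z_q}\ \prod_{p'\in\cP(m,u)}f_{p'}(x)^{b_{p'}}.
$$
Pick $p$ with $b_p\ne0$. By (i) and~\eqref{eqn:k} we have $2k<p$, so
$p\nmid a_pb_p$.

Write $d_p=r_1\cdots r_j$, and let $G_i$ be the subgroup of $\Z_q$
generated by $q/r_i$. It has $r_i$ elements. Let $p'\ne p$ be another
member of the family. The numbers $d_p$ and $d_{p'}$ are different,
and each is a product of exactly $j$ distinct primes. So some $r_i$
does not divide $d_{p'}$. This $r_i$ does not divide $m$ either.
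Therefore $p'-1=md_{p'}$ divides $q/r_i$, and $f_{p'}$ is invariant
under $G_i$. Assigning each $p'\ne p$ to one such index $i$, we write
the product in $Z$ as $f_p^{b_p}\phi_1\cdots\phi_j$, with $\phi_i$
invariant under $G_i$. Lemma~\ref{lem:diff} now yields
$$
|Z|^{2^j}\le\av_{h_1\in G_1}\cdots\av_{h_j\in G_j}
\Big|\av_{x\in\Z_q}\ep\Big(a_pb_p\lambda^x\prod_{i=1}^j(\lambda^{h_i}-1)\Big)\Big|.
$$

The proportion of tuples in which some $h_i$ is zero is at most
$j/U$. In any other tuple, $h_i=y_iq/r_i$ with $1\le y_i<r_i$ for
every $i$. Since $r_i\nmid m$ and $u$ is squarefree, we have
$r_i^2\nmid q$, and so $r_i\nmid h_i$. But $r_i\mid t_p$, and
consequently $\lambda^{h_i}\not\equiv1\pmod p$. For such a tuple,
Lemma~\ref{lem:HBK} and (i) show that the inner average is
$$
\ll p^{1/8}t_p^{-3/8}\le X^{-1/40}.
$$
As $j\le\log U$ and $U\le X^{1/L}$, it follows that
$$
|Z|^{2^j}\le j/U+O(X^{-1/40})\le U^{-1/2}.
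$$
By~\eqref{eqn:check} we obtain $|Z|\le M^{-jk}\le N^{-k}$. Thus
Lemma~\ref{lem:dual} applies and proves~\eqref{eqn:family}.

For $y\ge0$ we have $y^{1/k}\le e(1+e^{-k}y)$, as one sees by
considering $y\le e^k$ and $y>e^k$ separately. Since $q\le mu$,
the bound~\eqref{eqn:family} implies
\begin{equation}
\label{eqn:linear}
\frac1m\sum_{p\in\cP(m,u)}\sigma_p^2\le
2ek\left(\frac1m+e^{-k}u\,C\big(\lcm(m,u)\big)\right).
\end{equation}

\bigskip

{\it Averaging over the families.} Draw $M$ primes from $\cR$
independently, where in each draw the prime $r$ appears with
probability $1/(Hr)$. Let $u$ be their least common multiple. We sum
\eqref{eqn:linear} over $m\in\cM$ and take expectations.

We first bound the left side from below. Let $p\in\cE_2$ and
$d_p=r_1\cdots r_j$. Divide the draws into $j$ blocks of length $K$.
If $r_i$ appears in the $i$-th block for every $i$, then $d_p\mid u$.
Since $K/(Hr_i)\le1$,
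$$
\mathbf{P}(d_p\mid u)\ge\prod_{i=1}^j
\left(1-\Big(1-\frac1{Hr_i}\Big)^K\right)
\ge\Big(\frac{K}{2H}\Big)^j\frac1{d_p}.
$$
Using $m_pd_p\le X$, we get
\begin{equation}
\label{eqn:lower}
\mathbf{E}\sum_{m\in\cM}\frac1m\sum_{p\in\cP(m,u)}\sigma_p^2
=\sum_{p\in\cE_2}\frac{\mathbf{P}(d_p\mid u)}{m_p}\,\sigma_p^2
\ge\frac1X\Big(\frac{K}{2H}\Big)^j\sum_{p\in\cE_2}\sigma_p^2.
\end{equation}

For the right side we need to estimate
$$
Y=\mathbf{E}\sum_{m\in\cM}u\,C\big(\lcm(m,u)\big).
$$
Since $u\le V^M$, the terms with $n=n'$ contribute at most
$XV^M\Gamma$ to $Y$. Let $n\ne n'$ and $D=|s_n-s_{n'}|$. This pair
is counted only when $m\mid D$ and $u\mid D$. By~\eqref{eqn:div},
there are at most $B^L$ such $m$, and at most $B^M$ outcomes of the
draws for which $u\mid D$. Because $H\ge1$, an outcome with least
common multiple $u$ has probability at most $1/u$. So the pair
contributes at most $B^{L+M}|\gamma_n\gamma_{n'}|$, and
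\begin{equation}
\label{eqn:upper}
Y\le XV^M\Gamma+B^{2M}\le XV^{L^2}\Gamma+e^k.
\end{equation}

We combine \eqref{eqn:linear}, \eqref{eqn:lower} and
\eqref{eqn:upper}. Since $k\le\log X$ and
$\sum_{m\in\cM}1/m\ll\log X$, the result is
$$
\sum_{p\in\cE_2}\sigma_p^2\ll
X\Big(\frac{2H}{K}\Big)^j(\log X)^2\big(XV^{L^2}\Gamma+1\big).
$$
By~\eqref{eqn:param} and~\eqref{eqn:H} we have $\log(2H)=o(\log L)$,
and so
$$
\Big(\frac{2H}{K}\Big)^j=\exp\big(-(1+o(1))(\log L)^2\big).
$$
Also $(\log X)^2\le\exp(\frac29(\log L)^2)$ by~\eqref{eqn:param}.
Therefore
$$
\sum_{p\in\cE_2}\sigma_p^2\ll\eta X\big(XV^{L^2}\Gamma+1\big).
$$
Together with~\eqref{eqn:E1} this gives~\eqref{eqn:goal}, and the
theorem is proved.

\section{Proof of Theorem~\ref{thm:variable}}

We use the dyadic decomposition of Rademacher and Menshov. Let
$I=\lceil(\log L)^2\rceil$. For $0\le i\le I$ and $0\le h<2^i$ put
$$
J_{i,h}=\big(hT2^{-i},(h+1)T2^{-i}\big],\qquad
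\sigma_p(i,h)=\max_{(a,p)=1}\Big|\sum_{n\in J_{i,h}}\gamma_n\ep(a\lambda^{s_n})\Big|.
$$
Apply Theorem~\ref{thm:main} with the coefficients outside $J_{i,h}$
replaced by zero, and sum over $h$. Each $J_{i,h}$ contains at most
$T2^{-i}+1$ integers, so
\begin{equation}
\label{eqn:level}
\sum_{p\in\cE}\sum_{h}\sigma_p(i,h)^2\ll
\eta\big(XV^{L^2}+T2^{-i}\big)XT.
\end{equation}

The interval $(0,T_p]$ is a disjoint union of intervals $J_{i,h}$, at
most one for each $i$, and of an interval containing at most
$T2^{-I}+1$ integers. Hence
$$
\max_{(a,p)=1}\Big|\sum_{n\le T_p}\gamma_n\ep(a\lambda^{s_n})\Big|
\le\sum_{i=0}^I\Big(\sum_h\sigma_p(i,h)^2\Big)^{1/2}+T2^{-I}+1.
$$
Let $S$ be the sum estimated in the theorem. Minkowski's inequality
and~\eqref{eqn:level} give
$$
S^{1/2}\ll(\eta XT)^{1/2}\left(I\big(XV^{L^2}\big)^{1/2}+T^{1/2}\right)
+X^{1/2}\big(T2^{-I}+1\big).
$$
Since $4^{-I}\le\eta$ and $\eta X\ge1$, the last term is absorbed by
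the first. Squaring completes the proof.

\section{Limits on the growth of $s_n$}
\label{sec:limits}

Corollary~\ref{cor:discr} does not extend to $\alpha=1$, that is, to
sequences with $s_n\le e^n$, even if $T$ is taken much larger.

\begin{theorem}
\label{thm:sharp}
There is a strictly increasing sequence of positive integers, with
$s_n\le e^n$ for all large $n$, such that
$$
\Big|\sum_{n\le T}\ep(\lambda^{s_n})\Big|\ge T-4X
$$
for all $X$, all $T$ and all primes $p\le X$ not dividing $\lambda$.
\end{theorem}

\begin{proof}
Take $s_n=n\cdot\lcm(1,2,\ldots,\lceil n/2\rceil)$. By the prime number
theorem, $\log s_n\sim n/2$ as $n\to\infty$. If $n\ge2X$ and $p\le X$,
then $p-1\mid s_n$. So every term with $n\ge2X$ equals $\ep(1)$.
\end{proof}

A positive proportion of the primes can fail at a smaller size. Fix
$0<\theta<1$, let $T\le X^2$, and take
$$
s_n=n\prod_{r\le X^{\theta}}r^{[\log X/\log r]}.
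$$
Then $\log s_T\ll X^{\theta}$, and $\lambda^{s_n}\equiv1\pmod p$
whenever $p\le X$, $p\nmid\lambda$ and $p-1$ has no prime factor above
$X^\theta$. Friedlander~\cite{Fr} proved that there are $\gg\pi(X)$
such primes if $\theta>1/(2\sqrt e)$. The Poisson--Dirichlet law for
shifted primes, announced in~\cite{PD}, gives the same for every
$\theta>0$.

On the other side, for $T\ge X^{1+\varepsilon}$ with $\varepsilon>0$
fixed, Corollary~\ref{cor:wide} permits
$$
\log s_T\le X^{\theta(X)},\qquad
\theta(X)=\exp\big(-19\sqrt{\log\log X}\big).
$$
We do not know whether every function $\theta(X)\to0$ is admissible.
For sequences of arbitrary polynomial growth, we also leave open
whether one can save a power of $X$, and whether $T$ can be lowered to
$X(\log X)^{O(1)}$ or below.

\end{document}
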